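# A short proof of the classification of zero p-rank curves with large automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In odd characteristic, Tafazolian classified the curves of genus $g\ge4$ and $p$-rank zero that admit a group of more than $24g(g-1)$ automorphisms with no common fixed point. We give a short proof of the whole theorem, including the full automorphism groups and the list of subgroups. The main new step uses an invariant pluridifferential to produce a function of small degree. The Artin–Schreier equation of the curve is then forced to be monomial.

## 1. The theorem

Throughout, $K$ is algebraically closed of characteristic $p>2$, $q$ is a power of $p$, and curves are smooth and projective. We start from three curves $Y$, each with a coordinate $v$.

- **Type L:** the projective line with coordinate $v$.
- **Type U:** the Hermitian curve $H_q:\ z^q+z=v^{q+1}$.
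- **Type R** ($p=3$, $q=3q_0^2\ge27$): the Ree curve $y^q-y=v^{q_0}(v^q-v)$, $z^q-z=v^{2q_0}(v^q-v)$.

Attach to them the following data, where $\mu=[\Gamma:\Gamma']$ and $e_0N_0=s+1$.

| type | $\Gamma$ | $Q$ | $s$ | $\mu$ | $e_0$ | $N_0$ |
|---|---|---|---|---|---|---|
| L | $\mathrm{PGL}_2(q)$ | $q$ | $q$ | $2$ | $q+1$ | $1$ |
| U | $\mathrm{PGU}_3(q)$ | $q^2$ | $q^3$ | $\gcd(3,q+1)$ | $q^2-q+1$ | $q+1$ |
| R | ${}^2G_2(q)$ | $q$ | $q^3$ | $1$ | $q-3q_0+1$ | $(q+1)(q+3q_0+1)$ |

For $p\nmid d$, let $Y_d\to Y$ be the cover
$$x^d=v^Q-v,$$
with deck group $C_d$. These are the curves $L(q,d)$, $U(q,d)$ and $R(q,d)$ of [T1]. Call $Y_d$ *admissible* if $q\ge5$, $d\mid e_0$, and, in type L, $2\le d<q$.

**Theorem** ([T1, Theorem 1.1], with its list of subgroups).

**(a)** Every $Y_d$ has $p$-rank zero, and its genus is given by $2g=dN_0(Q-1)-s+1$.

**(b)** The admissible curves are pairwise non-isomorphic. For each of them, $A=\operatorname{Aut}(Y_d)$ is a central extension of $\Gamma$ by $C_d$, of order $ds(s+1)(Q-1)$. In type R, $A=C_d\times\Gamma$. In types L and U,
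$$A=\{(B,\kappa):\kappa^d=\det B\}\big/\{(cI,c^{e_0/d})\},$$
where $\kappa\in K^\times$, and $B$ and the scalar matrices $cI$ range over $\mathrm{GL}_2(q)$, respectively $\mathrm U_3(q)$.

**(c)** The derived group $A'$ is the image of $\mathrm{SL}_2(q)$, $\mathrm{SU}_3(q)$ or ${}^2G_2(q)$, and $A/A'$ is cyclic. Put $\epsilon=\mu/\gcd(\mu,e_0/d)$. For $r\mid d$, the subgroups $G\supseteq A'$ with $G\cap C_d=C_r$ are exactly:

- $A'C_r$, provided $\epsilon\mid r$; here $G/C_r=\Gamma'$;
- the unique subgroup of index $d/r$ containing $A'$, provided $\gcd(d/r,\mu)=1$; here $G/C_r=\Gamma$.

**(d)** Let $X$ have genus $g\ge4$ and $p$-rank zero, and let $G\le\operatorname{Aut}(X)$ satisfy $|G|>24g(g-1)$. Then $G$ fixes no point if and only if one of the following holds:

- $X$ is isomorphic to an admissible curve and $G\supseteq A'$;
- $p=5$, $X\cong H_5$ and $G\cong A_7$.

In particular, an admissible curve of genus $g\ge4$ occurs in (d) exactly when $|A|>24g(g-1)$.

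### Previous work

Giulietti and Korchmáros treated large groups on curves of zero $2$-rank [GK1], and curves with a $p$-subgroup of order greater than $pg/(p-1)$ in a point stabilizer [GK2]. For zero $p$-rank, [T2] lowers the latter threshold to $g$. Automorphism groups of the models were computed in [BMZ, MTZ, GMQZ], and the top Ree cover is due to Skabelund [Sk].

The only proof of the Theorem that I know is in [T1]. It first determines the short orbits, the exact permutation group, its central kernel, the possible tame inertia orders and the ramification filtrations. It then recovers the equations from three rigidity lemmas for marked covers.

### What is new

The statement is Tafazolian's, and the contribution here is the proof.

1. Lemma 5 shows that the difference of two wild points is torsion of small order. This gives the equation $v^Q-v=t^D$ in all three types at once. Type L is then finished, type U follows by comparing two divisors, and type R needs one conductor estimate.
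2. We do not need the two-orbit theorem, the centrality of the kernel, the lists of semiregular subgroups, the higher ramification jumps, or the formalism of marked covers. We also do not use Dickson's theorem or Stichtenoth's classification of Artin–Schreier curves.
3. One short argument gives all the groups $\operatorname{Aut}(Y_d)$, without using [BMZ, MTZ, GMQZ].

Like [T1], we use the theorem of Guralnick, Malmskog and Pries, which rests on the classification of finite simple groups.

Four ideas are taken from [T1] and proved again here: the estimate in Lemma 1(iii), the function $x/\gamma x$ in Lemma 3, the degree $7$ map in Proposition 4, and the comparison of central differences by ternary digits in §6.4. The divisibility $m\mid\delta$ is exploited in a similar way, for positive $p$-rank, in [T3].

## 2. Quoted facts

Automorphisms act on functions by $\gamma f=f\circ\gamma^{-1}$. We write $\mathcal L(kP)$ for a Riemann–Roch space.

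**(F1) Ramification** [Se, Ch. IV]. A finite group fixing a point has the form $S\rtimes\langle\tau\rangle$. Here $S$ is a $p$-group, and $\tau$ has order $m$ prime to $p$ and acts on the cotangent line by a primitive $m$th root of unity $\xi$.

Let $S_j$ be the lower ramification groups. For $j\ge1$, the group $S_j/S_{j+1}$ embeds in $(K,+)$ so that $\sigma\mapsto\tau^{-1}\sigma\tau$ becomes multiplication by $\xi^{-j}$. Hence $m\mid j([S_j:S_{j+1}]-1)$, and so $m$ divides
$$\delta:=\sum_{i\ge1}(|S_i|-1)=\sum_{j\ge1}j\,(|S_j|-|S_{j+1}|).$$

Upper numbering passes to quotients. If $J$ is the last lower jump of $S$, its last upper jump is $(\delta+J)/|S|$. If $S$ is cyclic with upper jumps $j_1<j_2<\cdots$, then $\delta=\sum j_i(p^i-p^{i-1})$, and $j_{i+1}\ge pj_i$ [OP].

**(F2) Automorphisms** [HKT, Ch. 11]. By the Deuring–Shafarevich formula, a nontrivial $p$-group on a curve of $p$-rank zero fixes one point, acts freely elsewhere, and has a quotient of $p$-rank zero. Conversely, such an action with rational quotient forces $p$-rank zero.

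A $p'$-group in genus $g\ge2$ has order at most $84(g-1)$. A $p'$-group fixing a point in genus $h\ge1$ has order at most $4h+2$.

**(F3) The curves $Y$** [HKT, Ch. 12], [Pe]. The genus satisfies $2g_Y=N_0(Q-1)-s+1$. The group $\Gamma$, of order $s(s+1)(Q-1)$, acts on $Y$, and it equals $\operatorname{Aut}(Y)$ in types U and R. The group $\Gamma'$ is doubly transitive on the $s+1$ points of $\Omega=Y(\mathbb F_Q)$, which correspond to its Sylow $p$-subgroups.

Let $P$ be the pole of $v$, let $O$ be the origin, and put $u=v^Q-v$. The Sylow subgroup $S$ fixing $P$ acts freely elsewhere, with fixed field $K(u)$, and
$$\operatorname{div}u=\Omega-(s+1)P.$$
The group $S/S'\cong\mathbb F_Q$ is the group of translations of $v$. The two-point stabilizer $\Gamma'_{P,O}$ acts faithfully on it as the subgroup of index $\mu$ in $\mathbb F_Q^\times$. This subgroup generates the field $\mathbb F_Q$.

**(F4) Guralnick–Malmskog–Pries** [GMP, Theorems 3.16 and 3.19]. Let a finite group $G$ have a noncyclic, non-normal Sylow $p$-subgroup $S$ which meets its other conjugates trivially, with $N_G(S)/S$ cyclic. Then $M=Z(N_G(S))$ equals $O_{p'}(G)$, and $G/M$ is almost simple. Its socle is one of the groups $\Gamma'$ with $Q\ge9$, or is ${}^2G_2(3)'\cong\mathrm{PSL}_2(8)$ with $p=3$.

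We also use standard data on small simple groups [At], and the fact that ${}^2G_2(q)$ has trivial Schur multiplier for $q\ge27$ [AG].

## 3. The Hurwitz count

Let $X$ have genus $g\ge2$ and $p$-rank zero. Let $G\le\operatorname{Aut}(X)$ have order divisible by $p$ and fix no point. Let $S$ be a Sylow $p$-subgroup, $P$ its fixed point, and $\Omega=GP$. Write $G_P=S\rtimes T$ and put
$$s=|S|,\qquad m=|T|,\qquad n=|\Omega|,\qquad h=g(X/S).$$
By (F2), $G_P=N_G(S)$, distinct Sylow subgroups meet trivially, $\Omega$ is the only wild orbit, and $n\ge s+1$. With $\delta$ as in (F1), the Hurwitz formula for $S$ reads
$$2g-2=2sh+\delta-s-1. \tag{1}$$
Since $\delta\ge s-1$, we have $g\ge sh$.

**Lemma 1.**

(i) Suppose $(2g-2)/n<\delta-1$. Then $X/G$ is rational and there is at most one tame short orbit. Let $e$ be its stabilizer order, with $e=1$ if there is none. The integer $k=e\delta/m$ satisfies
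$$\frac{2g-2}{n}=\delta\Bigl(1-\frac sk\Bigr)-1,\qquad k\ge s+1. \tag{2}$$

(ii) If $h=0$, then $n=s+1$ and $\delta=2g-2+n=nm/e$.

(iii) If $S$ is cyclic and $s>p$, then $\delta\ge(s+1)\max(m,2)$.

(iv) If $S$ is noncyclic, then $n=s+1$. Let $M$ be the kernel of $G$ on $\Omega$. Either $s=27$ and $m=2|M|$, or $G/M$ has socle $\Gamma'\supseteq S$ with $Q\ge9$, acting on $\Omega$ as on $Y(\mathbb F_Q)$.

*Proof.* (i) Let $e_i$ be the stabilizer orders of the tame short orbits. Since $|G|=nsm$, the Hurwitz formula for $G$ gives
$$\frac{2g-2}{n}=\delta-1+sm\Bigl(2g(X/G)-1+\sum_i(1-1/e_i)\Bigr).$$
The bracket is negative by hypothesis. So $g(X/G)=0$, the sum has at most one term, and the bracket equals $-1/e$. This is the equation in (2). Its left side is positive, so $k>s$.

(ii) By (1), $2g-2=\delta-s-1$. So (i) applies and gives
$$\frac{2g-2}{n}\ge\frac{\delta}{s+1}-1=\frac{2g-2}{s+1}.$$
As $n\ge s+1$, equality holds, and $n=k=s+1$.

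(iii) By (F1) and $s\ge p^2$,
$$\delta\ge j_1(p-1)+pj_1(s-p)\ge(s+1)\,j_1(p-1).$$
Also $m\mid j_1(p-1)$.

(iv) Apply (F4). Its group $M$ is normal and fixes $P$, so it fixes $\Omega$ pointwise. The kernel on $\Omega$ is a normal $p'$-subgroup, so it equals $M$.

The Sylow $p$-subgroups of the socle $\Sigma$ are its intersections with those of $G/M$, and each fixes exactly one point of $\Omega$. So $\Omega$ is identified with the set of Sylow $p$-subgroups of $\Sigma$.

If $\Sigma=\Gamma'$, then $n=|\Sigma|_p+1\le s+1$. Hence equality holds and $S\le\Sigma$. If $\Sigma=\mathrm{PSL}_2(8)$, then $n=28$. Its Sylow $3$-subgroups are cyclic, so $G/M=\operatorname{Aut}\Sigma$, of order $28\cdot27\cdot2$. ∎

## 4. The models: proof of (a)–(c)

Use the notation of (F3). The cover $Y_d\to Y$ is totally ramified over $\Omega$ and unramified elsewhere. We therefore regard $\Omega$ as a subset of $Y_d$, where $\operatorname{div}x=\Omega-(s+1)P$. The Hurwitz formula gives the genus.

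The group $S$ lifts to $Y_d$ fixing $x$. It acts freely off $P$, with fixed field $K(x)$, so the $p$-rank is zero. This proves (a).

**Lemma 2.** On $Y$, the least positive pole number at $P$ is $s/Q$, attained by $v$. The difference of two distinct points of $\Omega$ has order $N_0$ in the Jacobian.

*Proof.* The first claim is Lewittes' argument [Le]. If $\mathcal L(kP)\neq K$, it contains a nonconstant function defined over $\mathbb F_Q$. This function takes at most $Q$ values on the $s$ points of $\Omega\setminus\{P\}$, so $k\ge s/Q$.

By double transitivity it suffices to treat $O-P$. Its order is at least $s/Q>N_0/2$, so we need only show $N_0(O-P)\sim0$. In types L and U, this is the divisor of $v$ and of $z$ respectively.

In type R, take $w\in\Gamma$ with $wP=O$. The form $\omega=du/u$ has divisor $N_0(q-1)P-\Omega$. So $u/wu$ and $w\omega/\omega$ have divisors $N_0e_0(O-P)$ and $N_0(q-1)(O-P)$. Finally $\gcd(e_0,q-1)=1$, because $e_0$ is odd and divides $q^3+1$. ∎

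**Lemma 3.** If some automorphism $\gamma$ of $Y_d$ preserves $\Omega$ and moves $P$, then $d\mid e_0$. Conversely, if $d\mid e_0$, every element of $\Gamma$ lifts to $Y_d$, and the lifts commute with $C_d$.

*Proof.* The function $x/\gamma x$ has the $C_d$-invariant divisor $(s+1)(\gamma P-P)$, so $C_d$ multiplies it by constants. Evaluation at a third point of $\Omega$ shows that these constants are $1$. So it is a function on $Y$, with divisor $\frac{s+1}{d}(\gamma P-P)$. Lemma 2 gives $d\mid e_0$.

Conversely, let $d\mid e_0$ and $\gamma\in\Gamma$. By Lemma 2, $\gamma u/u=f^d$ for some $f\in K(Y)$. Then $x\mapsto fx$ defines the lift. ∎

**Proof of (b).** Let $Y_d$ be admissible, and let $A$ be the group of all lifts of elements of $\Gamma$. We show that $H=\operatorname{Aut}(Y_d)$ equals $A$. By (F3) we may assume $d\ge2$.

Since $d<Q$, the pole order $\nu=ds/Q$ of $v$ is less than $s$. The space $\mathcal L(\nu P)$ is spanned by eigenfunctions of $C_d$. A non-invariant eigenfunction would vanish at all $s$ points of $\Omega\setminus\{P\}$, which is impossible. So $\mathcal L(\nu P)=\langle1,v\rangle$ by Lemma 2.

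Hence $H_P$ acts affinely on $v$. It therefore preserves the set of ramification points of $v$ other than $P$, which is $\Omega\setminus\{P\}$. A Sylow subgroup of $H$ containing $S$ acts freely on these $s$ points, so it equals $S$. Lemma 1(ii) now gives $HP=\Omega$.

An element of the tame group $H_{P,O}$ acts by $x\mapsto\zeta x$, $v\mapsto\lambda v$, and is determined by $\zeta$. The equation of $Y_d$ forces $\zeta^d=\lambda\in\mathbb F_Q^\times$. Thus
$$|H|\le(s+1)\,s\,d(Q-1)=|A|.$$

The orders of $S$ and $S'$ determine the type and $q$, and the genus then determines $d$. So the admissible curves are pairwise non-isomorphic. In type R the extension splits, because $\Gamma$ is perfect with trivial Schur multiplier.

In type L put $\mathbf v=(v,1)$. In type U put $\mathbf v=(z,v,1)$ and $(a,b,c)^*=(c^q,-b^q,a^q)$. With powers taken entrywise, we have respectively
$$\det(\mathbf v^{q},\mathbf v)=u,\qquad \mathbf v^{q^2}\times\mathbf v=u\,\mathbf v^*.$$
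The second identity holds because $\mathbf v$ and $\mathbf v^{q^2}$ are both orthogonal to $\mathbf v^*$, and the first coordinates agree. A unitary matrix $B$ satisfies $(B\mathbf v)^*=(B^{t})^{-1}\mathbf v^*$.

Let $\ell$ be the last coordinate of $B\mathbf v$. Substituting $B\mathbf v/\ell$ for $\mathbf v$ gives, in both types, $u\circ B=\det B\cdot u/\ell^{e_0}$. The lifts of $B$ are therefore
$$(\mathbf v,x)\longmapsto(B\mathbf v/\ell,\ \kappa x/\ell^{e_0/d}),\qquad \kappa^d=\det B.$$
This is an action of the pairs $(B,\kappa)$, with kernel $\{(cI,c^{e_0/d})\}$. ∎

**Proof of (c).** Consider the image of $\{(B,1):\det B=1\}$, or the factor $\Gamma$ in type R. It is normal, perfect, and maps onto $\Gamma'$. It is doubly transitive on $\Omega$, so the quotient of $A$ by it is a quotient of the cyclic group $A_{P,O}$. Hence it equals $A'$.

The scalar matrices of determinant $1$ form a cyclic group of order $\mu$ and act by $x\mapsto c^{-e_0/d}x$. Thus $|A'\cap C_d|=\epsilon$.

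Let $G\supseteq A'$ with $G\cap C_d=C_r$. Its image in $\Gamma$ is $\Gamma'$ or $\Gamma$.

- In the first case $G=A'C_r$. This group meets $C_d$ in $C_r$ exactly when $\epsilon\mid r$.
- In the second case $G$ has index $d/r$. The subgroup of that index in the cyclic group $A/A'$, of order $\mu d/\epsilon$, maps onto $\Gamma/\Gamma'$ exactly when $\gcd(d/r,\mu)=1$. ∎

Point stabilizers are solvable, so neither $A'$ nor $A_7$ can fix a point. This proves the "if" part of (d).

**From now on** $X$ and $G$ satisfy the hypotheses of (d), and $G$ fixes no point. Since $|G|>84(g-1)$, the prime $p$ divides $|G|$. We use the notation of §3.

## 5. The case h ≥ 1

**Proposition 4.** If $h\ge1$, then $p=5$, $G\cong A_7$ and $X\cong H_5$.

*Proof.* Put $\theta=(2g-2)/n$. The group $T$ acts faithfully on $X/S$ and fixes a point. From $nsm>24g(g-1)$, $g\ge sh$ and (F2) we get
$$12h\theta<m\le4h+2. \tag{3}$$
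So $\theta<1/2$, and $n>4g-4>s+1$. By Lemma 1(iv), $S$ is cyclic. Equation (2) gives $\delta<\frac32(s+1)$, so $s=p$ by Lemma 1(iii). If $j$ is the jump of $S$, then
$$0<\theta=j(p-1)(1-p/k)-1<\tfrac12,\qquad m\mid j(p-1).$$

If $k=p+1$, this forces $p=5$, $j=2$ and $\theta=1/3$. Then $4h<m\le4h+2$ and $m\mid8$, which is impossible.

So $k\ge p+2$. Then $j\ge2$ would give $\theta\ge3/5$. Hence $j=1$, and $g=ph$ by (1).

If $p=3$, then $\theta=1-6/k\ge1/7$ and $m\le2$. Now (3) gives $h=1$ and $g=3$, which is excluded.

If $p\ge5$, then $\theta<1/2$ forces $k=p+2$, $\theta=(p-4)/(p+2)$ and $p\le7$. There are two cases.

- For $p=7$, (3) gives $m=6$ and $h=1$.
- For $p=5$, the equation $7=k=4e/m$ gives $m=4$ and $e=7$, and (3) gives $h\le2$.

If $h=1$, the action of $T$ shows that $X/S$ is $y^2=x^3-1$ with $p=7$, or $y^2=x^3-x$ with $p=5$. Both curves are ordinary, contrary to (F2). Therefore
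$$p=5,\quad h=2,\quad g=10,\quad e=7,\quad n=126,\quad |G|=2520.$$
Since $j=1$, the group $G_P$ is the Frobenius group of order $20$.

*The group.* Let $H$ be a maximal normal subgroup of $G$. Suppose $H\cap G_P\ne1$. Then $S\le H$, so $X/H\to X/G=\mathbb P^1$ is tame with at most two branch points. Such a cover is totally ramified at both points, so its degree divides both $4$ and $7$. This is a contradiction.

Thus $G_P$ embeds in the simple group $G/H$. The simple groups whose order divides $2520$ and is divisible by $20$ are $A_5$, $A_6$ and $A_7$. Only $A_7$ contains $G_P$, so $G\cong A_7$.

*The curve.* On seven letters, $G_P$ has orbits of lengths $5$ and $2$, and the tame inertia group is transitive. So $X/A_6\to X/G$ has three ramification points, of indices $5,2,7$. Their different exponents are $5,1,6$. The first of these follows from $23=3+4\cdot5$, where $23$ is the different exponent of $X\to X/G$ at $P$.

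By the Hurwitz formula $X/A_6$ is rational. In suitable coordinates the map is then $z\mapsto z^5(z-1)^2$. The curve $X$ is its Galois closure, so at most one curve occurs.

Finally, $H_5$ has genus $10$, and $A_7<\mathrm{PSU}_3(5)$ acts on it and satisfies our hypotheses. This group has $126\neq6$ Sylow $5$-subgroups, so $h\ge1$ by Lemma 1(ii). Hence $X\cong H_5$. ∎

## 6. The case h = 0

By Lemma 1(ii), $n=s+1$ and $2g-2=n(m/e-1)$. Since $n^2m>|G|>6(2g-2)^2$, we have
$$1<\frac me<1+\sqrt{\frac m6}. \tag{4}$$
The function $m/(1+\sqrt{m/6})$ is increasing, so (4) implies
$$e\ge2;\qquad e\ge3\ \text{ if } m\ge4;\qquad e\ge4\ \text{ if } m\ge6. \tag{5}$$

The group $S$ is regular on $\Omega\setminus\{P\}$. Fix a point $O$ in this set and take $T=G_{P,O}$. Choose a coordinate $x$ on $X/S$ with its pole under $P$ and its zero under $O$. The cover $X\to X/S$ is unramified off $P$, so
$$\operatorname{div}x=\Omega-nP,\qquad \operatorname{div}(dx/x)=\delta P-\Omega.$$
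A generator of $T$ multiplies $x$ by a primitive $m$th root of unity.

In §§6.1–6.4 we show that $X\cong Y_d$ for some $d$, with $x$ (suitably scaled) as the Kummer coordinate.

### 6.1. Cyclic S

Here $\delta=nm/e<(s+1)m$, so $s=p$ by Lemma 1(iii). Thus $X$ has an equation $v^p-v=F(x)$, where all exponents of the polynomial $F$ are prime to $p$. Such an $F$ is unique up to a factor in $\mathbb F_p^\times$. It is therefore an eigenvector of $T$, and its exponents are congruent modulo $m$. But
$$\deg F=\frac{\delta}{p-1}=\frac{p+1}{(p-1)e}\,m\le m.$$
So $F$ is a monomial, and $X\cong Y_d$ of type L.

### 6.2. Noncyclic S: a function of small degree

Let $M\le T$ be the kernel on $\Omega$, and put
$$r=|M|,\quad \bar X=X/M,\quad \bar T=T/M,\quad \bar m=m/r,\quad t=x^r,\quad \omega=dt/t.$$
Then $K(X)=K(\bar X)(x)$. The $S$-cover $\bar X\to\mathbb P^1_t$ is tame over the affine line, hence unramified there. On $\bar X$ we therefore have
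$$\operatorname{div}t=\Omega-nP,\qquad \operatorname{div}\omega=\bar\delta P-\Omega,\qquad \bar\delta=\delta/r=n\bar m/e. \tag{6}$$
By the Hurwitz formula, $\bar\delta$ is the invariant $\sum_{i\ge1}(|S_i|-1)$ of this cover. In particular $\bar\delta\ge s-1$.

This excludes the case $s=27$, $\bar m=2$ of Lemma 1(iv). Indeed, there $m$ is even and $m>e\ge2$. So $e\ge3$ by (5), and $\bar\delta\le56/3<26$.

Hence $G/M$ has socle $\Gamma'$ with $Q\ge9$. Let $\tau$ generate $\bar T\cap\Gamma'$, which has order $m_0=(Q-1)/\mu$. Let $w\in\Gamma'$ interchange $P$ and $O$. We claim that
$$\bar m\le Q-1,\qquad e\ge\mu+1. \tag{7}$$

For the first bound, $\bar T$ acts faithfully on $\Omega\setminus\{P\}=SO$, hence on $S$. Being a $p'$-group, it acts faithfully on the Frattini quotient $S/S'=\mathbb F_Q$. It commutes with $\tau$, so this action is $\mathbb F_Q$-linear. The second bound follows from (5), because $m\ge m_0\ge4$, and $m_0\ge8$ when $\mu=3$.

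**Lemma 5.** Put $N=\gcd(n,\bar\delta)$. On $\bar X$ the divisor $N(O-P)$ is principal, and $QN/s<\bar m$. In particular $N<s$.

*Proof.* By (6), the functions $t/wt$ and $w\omega/\omega$ have divisors $n(O-P)$ and $\bar\delta(O-P)$. This proves the first claim.

The pluridifferential
$$\eta=t^{\bar\delta/N}\,\omega^{\otimes n/N}$$
has divisor $\frac{\bar\delta-n}{N}\,\Omega$, which is $\Gamma'$-invariant. So $\Gamma'$ acts on $\eta$ by a character. This character is trivial because $\Gamma'$ is perfect.

On the other hand, $\tau$ fixes $\omega$ and multiplies $t$ by a root of unity of order $m_0$. Hence $m_0\mid\bar\delta/N$. Using (6), (7) and $s\ge Q\ge9$, we obtain
$$\frac{QN}{s}\le\frac{Q\bar\delta}{sm_0}=\bar m\cdot\frac\mu e\cdot\frac{Q}{Q-1}\cdot\frac{s+1}{s}\le\bar m\cdot\frac34\cdot\frac98\cdot\frac{10}9<\bar m .$$
Since $\bar m<Q$, it follows that $N<s$. ∎

Let $\nu\le N$ be the least positive pole number at $P$ on $\bar X$. Write $\mathcal L(\nu P)=\langle1,v\rangle$ with $v(O)=0$. Then $\bar T$ multiplies $v$ by scalars, say $\tau v=\lambda v$. The group $S$ acts by translations $\sigma v=v+a(\sigma)$.

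Nonconstant $S$-invariant functions have degree at least $s>\nu$. So $a$ is a nonzero additive map on $S/S'=\mathbb F_Q$. It satisfies $a(\tau^{-1}\sigma\tau)=\lambda a(\sigma)$, and $\tau$ acts on $\mathbb F_Q$ by a scalar that generates this field. Hence $a$ is a constant multiple of a field automorphism of $\mathbb F_Q$. Scale $v$ so that the constant is $1$.

Now $v^Q-v$ is $S$-invariant, so it is a polynomial $F(t)$. By Lemma 5 its degree is $Q\nu/s<\bar m$. The scalars by which $\bar T$ multiplies $v$ preserve $a(S)=\mathbb F_Q$, so they lie in $\mathbb F_Q$. Thus $F$ is an eigenvector of $\bar T$, and its exponents are congruent modulo $\bar m$. It is therefore a monomial. After scaling $x$,
$$v^Q-v=t^D. \tag{8}$$
Here $p\nmid D$. Otherwise $dv=0$, and $v$ would be a $p$th power, contrary to the minimality of $\nu$.

It suffices to show that $\bar X\cong Y_D$ over the $t$-line, for then $X\cong Y_{rD}$. **In type L this is already proved**, since $S$ acts faithfully on $v$ and so $K(\bar X)=K(t,v)$.

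### 6.3. Type U

Put $\Lambda=S'O$. By (8), $\operatorname{div}v=D(\Lambda-qP)$. In the natural action of $\mathrm{PSU}_3(q)$, the set $\Lambda\cup\{P\}$ consists of the isotropic points on the line $PO$. So $w$ preserves it, and $z=v/wv$ has divisor
$$\operatorname{div}z=D(q+1)(O-P).$$

The first ramification quotient of $S$ is abelian, so it is a quotient of the Galois group of (8), whose only jump is $D$. Hence $S=S_D$. For $\sigma\in S$, the function $\sigma z-z$ therefore has pole order at most $D(q+1)-D=\nu$. That is,
$$\sigma z=z+b(\sigma)v+c(\sigma).$$

The map $b$ is additive, so $S'$ acts on $z$ by translations. This action is faithful, since every nontrivial element of $S'$ moves the only zero $O$ of $z$.

The function $z/v^{q+1}$ is a unit at $O$, so $\tau z=\lambda^{q+1}z$. As $\lambda$ has order $(q^2-1)/\mu$, the scalar $\lambda^{q+1}$ generates $\mathbb F_q^\times$. Thus $c(S')$ is an $\mathbb F_q$-line. Scale $z$ so that this line is $\{c:c^q+c=0\}$. Then
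$$z^q+z=\prod_{\sigma\in S'}\sigma z$$
has divisor $D(q+1)(\Lambda-qP)=\operatorname{div}v^{q+1}$. So $z^q+z=\kappa v^{q+1}$ for some $\kappa\in K^\times$.

Apply an element $\sigma$ with $a(\sigma)=1$ and compare the coefficients of $v$ and $v^q$. This gives $b(\sigma)=\kappa=b(\sigma)^q$, so $\kappa\in\mathbb F_q^\times$. Replacing $z$ by $z/\kappa$, we get
$$z^q+z=v^{q+1}.$$
No nontrivial element of $S$ fixes both $v$ and $z$. Hence $K(\bar X)=K(t,v,z)$ and $\bar X\cong Y_D$.

### 6.4. Type R

By (7), $\bar m=q-1$ and $\bar T=\langle\tau\rangle$. Write $\tau t=\zeta t$, so that $\lambda=\zeta^D$. Both $\zeta$ and $\lambda$ have order $q-1$.

On the Ree curve, $S$ consists of the substitutions
$$(v,y,z)\mapsto(v+a,\ \ y+a^{q_0}v+b,\ \ z-a^{q_0}y+a^{2q_0}v+c),\qquad a,b,c\in\mathbb F_q;$$
see [Pe] or [Sk, §4]. Its derived group is $S'=\{a=0\}$ and its centre is $Z=\{a=b=0\}$.

After composing our identification of the socle with a field automorphism, we may assume that $a(\sigma)$ is the parameter $a$. Then $\tau$ is the substitution
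$$(v,y,z)\mapsto(\lambda v,\ \lambda^{q_0+1}y,\ \lambda^{2q_0+1}z).$$
The map $\sigma\mapsto\tau^{-1}\sigma\tau$ acts on $S'/Z$ and on $Z$ by $\lambda^{q_0+1}$ and $\lambda^{2q_0+1}$. Lift $\tau$ to $Y_D$ by $t\mapsto\zeta t$. The same group $S\rtimes\langle\tau\rangle$ now acts on both $\bar X$ and $Y_D$.

*Step 1: both $S$-covers of the $t$-line have all upper jumps less than $q_0+1$.*

For either cover, the last nontrivial ramification group $S_J$ is normal, so it meets $Z$. It is $\tau$-stable and $\gcd(2q_0+1,q-1)=1$, so it contains $Z$. If $\delta'$ is the invariant $\sum_{i\ge1}(|S_i|-1)$ of the cover, then $\delta'\ge J(q-1)$. By (F1), the last upper jump is at most $\delta'/(q^2(q-1))$.

For $\bar X$, dividing (4) by $r$ gives $\bar\delta/n<1+\sqrt{\bar m/6}<1+q_0/\sqrt2$. Therefore
$$\frac{\bar\delta}{q^2(q-1)}<\frac{14}{13}\Bigl(1+\frac{q_0}{\sqrt2}\Bigr)<q_0+1.$$
By (8), $D$ is one of its upper jumps. Since $3\nmid D$, we get $D\le q_0-1$.

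For $Y_D$, part (a) gives $\delta'=DN_0(q-1)$. Since $(q_0-1)(q+3q_0+1)<qq_0$, the bound is
$$DN_0/q^2<q_0(q+1)/q<q_0+1.$$

*Step 2: the two covers coincide.*

Embed both function fields in $K((t))$ by expansion at $O$. On both, $\tau$ acts as $t\mapsto\zeta t$. The two functions $v$ agree, since (8) has only one root in $tK[[t]]$.

Let $\Pi$ be the Galois group of the compositum over $K(t)$. The two restriction maps $\rho_1,\rho_2:\Pi\to S$ are $\tau$-equivariant and agree modulo $S'$.

Suppose $\rho_1\ne\rho_2$. The series $S>S'>Z>1$ is central. So $\pi\mapsto\rho_1(\pi)\rho_2(\pi)^{-1}$ induces a $\tau$-equivariant homomorphism to $S'/Z$ and, if that is zero, one to $Z$. Let $W\ne0$ be the image of the nonzero one. Then $\tau$ acts on $W$ by $\lambda^{cq_0+1}$, with $c=1$ or $c=2$.

The group $W$ is the Galois group of an elementary abelian cover of the $t$-line. This cover is unramified off $\infty$, hence totally ramified at $\infty$. Its first jump $j$ is the conductor of an Artin–Schreier extension, so $3\nmid j$. The bound of Step 1 passes to the compositum and to its quotients, so $j<q_0$.

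At the point over $\infty$, the function $t$ has pole order $|W|$. So in the notation of (F1), $\zeta=\xi^{-|W|}$, and $\tau$ acts on $W/W_{j+1}$ by a Galois conjugate of $\zeta^j$. Thus $\zeta^j$ and $\lambda^{cq_0+1}$ have the same minimal polynomial over $\mathbb F_3$. For some $i$ we get
$$3^ij\equiv D+cDq_0\pmod{q-1}.$$

Put $q_0=3^f$. Write residues modulo $q-1=3^{2f+1}-1$ with $2f+1$ ternary digits arranged in a circle. Multiplication by $3$ rotates the digits. Since $j<3^f$, the nonzero digits of the left side lie in $f$ consecutive places.

The right side is less than $q-1$. It has nonzero digits in places $0$ and $f$, because $D<3^f$ and $3\nmid D$. No $f$ consecutive places contain both, which is a contradiction.

Hence $\rho_1=\rho_2$. The two fields are equal, and $\bar X\cong Y_D$.

### 6.5. End of the proof of (d)

We have shown that $X\cong Y_d$, with $\Omega$ the support of $\operatorname{div}x$. The group $G$ preserves $\Omega$ and moves $P$, so $d\mid e_0$ by Lemma 3. It remains to remove the inadmissible parameters.

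- In type L with $q=3$, or with $d=1$, we have $g\le3$.
- In type L with $q\ge5$ and $d=q+1$, we have $m\le\delta=q^2-1$ and $m/e=q-1$. Then (4) gives $6(q-2)^2<q^2-1$, which is false.
- In type U with $q=3$, either $d=1$ and $g=3$, or $d=7$ and $g=99$. In the latter case $m=r\bar m\le56$, so $|G|\le28\cdot27\cdot56<24\cdot99\cdot98$.

So $X$ is admissible. The group $G$ contains the Sylow subgroup $S$ of $A$ and is transitive on $\Omega$. It therefore contains every $p$-element of $A$. The group $A'$ is generated by $p$-elements, so $G\supseteq A'$. Together with Proposition 4, this proves (d) and completes the proof of the Theorem. ∎
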